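\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{maintheorem}{Theorem~\ref{Thm:Main}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\bdy}{\partial}

\title{Infinitely many geometric triangulations of highly twisted knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Futer, Hamilton and Hoffman conjectured that every cusped hyperbolic 3-manifold has infinitely many geometric triangulations. We prove this for highly twisted knots and links, with a universal bound on the number of crossings required in each twist region. The triangulations form a family whose number of independent parameters is at least proportional to the number of twist regions.
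\end{abstract}

\maketitle

\section{Introduction}

A \emph{geometric triangulation} of a cusped hyperbolic 3-manifold divides it, in its complete metric, into finitely many convex ideal tetrahedra of positive volume, glued face to face. Ge recently proved that one always exists~\cite{Ge}. Futer, Hamilton and Hoffman conjectured that there are always infinitely many~\cite[Conjecture~1.1(2)]{FHH}. Here we prove their conjecture for highly twisted knots and links.

A \emph{twist region} of a link diagram is a maximal chain of bigons, or a crossing that meets no bigon. We take diagrams to be connected and twist regions to be alternating. A diagram is \emph{prime} if every simple closed curve meeting it transversely in two points of its edges has no crossings on one side. It is \emph{twist-reduced} if every simple closed curve meeting it only by passing through two crossings has a chain of bigons on one side.

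Ham and Purcell showed that a link with a prime, twist-reduced diagram with $n\geq2$ twist regions has a geometric triangulation of its complement, provided each twist region has at least $A_n$ crossings~\cite{HP}. They conjectured that $A_n$ can be taken independent of $n$. Since six crossings per twist region guarantee hyperbolicity~\cite{FP}, this now follows from Ge's theorem. Our main result replaces one triangulation by infinitely many, still with a universal constant.

\begin{maintheorem}
There is a constant $A$ with the following property. Let $K$ be a knot or link in $S^3$ with a prime, twist-reduced diagram that has $n\geq2$ twist regions, each with at least $A$ crossings. Then $S^3-K$ admits infinitely many geometric triangulations.

More precisely, there are integers $r\geq n/A$ and $t$, and pairwise non-isotopic geometric triangulations $\calT(m_1,\dots,m_r)$, one for each tuple of non-negative integers, such that $\calT(m_1,\dots,m_r)$ has $t+m_1+\dots+m_r$ tetrahedra, and increasing any $m_j$ by one is a 2--3 move.
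\end{maintheorem}

In particular, every sufficiently large integer is the number of tetrahedra in some geometric triangulation of $S^3-K$.

The 2--3 moves take place in a pair of tetrahedra that together cover a meridional annulus in the cusp. To find such a pair, we compare $S^3-K$ with a fully augmented link complement, in which two crossing discs cut out a suitable annulus. The discs do not survive Dehn filling. We replace the annulus, the two discs and the two filling solid tori by a triangulated piece that we call a \emph{plug}. The complement of a plug is not convex, so neither the Epstein--Penner construction~\cite{EP} nor Ge's theorem applies to it directly. We triangulate it by means of a criterion for non-convex regions, Theorem~\ref{Thm:Protected}.

The proof uses compactness and gives no numerical value for $A$. It also depends on the crossing discs, and does not settle the conjecture of~\cite{FHH} for arbitrary manifolds, or for arbitrary hyperbolic knots.

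\subsection{More on infinite families of triangulations}

Dadd and Duan found infinitely many geometric triangulations of the figure-eight knot complement~\cite{DD}. Twist knots are discussed with a similar aim in~\cite{BST}. Futer, Hamilton and Hoffman showed that every cusped hyperbolic 3-manifold has a finite cover with infinitely many geometric triangulations, and that the same holds for long fillings of one cusp of that cover~\cite{FHH}. Their moves are supported in a \emph{drilled ananas}, which occupies an entire cusp and has a thorn in a second cusp. A knot complement cannot contain one. Our moves are of the kind used in~\cite{DD,FHH}, and the work lies in finding a triangulation that supports them. One cannot start from an arbitrary geometric triangulation, since some admit no geometric 2--3 move at all~\cite{Benway}.

Theorem~\ref{Thm:Protected} is modelled on Shewchuk's existence theorem for constrained Delaunay triangulations in Euclidean space~\cite{Shewchuk}. Extremal locally convex functions, which we use in its proof, appear in a related Euclidean setting in~\cite{AK}. The use of fully augmented links for this problem comes from~\cite{HP}, and the replacement of a cusp by a polyhedral solid torus comes from Gu\'eritaud and Schleimer~\cite{GS}.

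To make $A$ independent of $n$ we must fill arbitrarily many cusps at once. The filling theorems of~\cite{FPS} and~\cite{HJ} require, respectively, a bound involving all the slopes together and a sparsity condition on the cusps. We need control only near most strands of the link. We obtain it from the barycentre method of Besson, Courtois and Gallot~\cite{BCG}, which was extended to finite volume in~\cite{BCS} and applied to volumes of Dehn fillings in~\cite{FKP}.

\subsection{Organisation}

Section~\ref{Sec:FAL} describes the horoballs of a fully augmented link. Section~\ref{Sec:Ladders} triangulates certain periodic convex hulls, and Section~\ref{Sec:Protected} triangulates non-convex regions. Section~\ref{Sec:Filling} controls the geometry under Dehn filling. In Section~\ref{Sec:Plugs} we build plugs and prove Theorem~\ref{Thm:Main}.

\section{Fully augmented links}\label{Sec:FAL}

Let $K$ have a prime, twist-reduced diagram with $n\geq2$ twist regions. Encircle each twist region by a \emph{crossing circle} and remove all full twists. Let $N$ be the complement of the resulting \emph{fully augmented link}. Each crossing circle bounds a twice-punctured \emph{crossing disc}. These discs cut the other link components into $2n$ arcs, called \emph{strands}. We use the following facts from \cite[Appendix]{Lackenby} and~\cite{FP,Purcell}.

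\begin{proposition}\label{Prop:FAL}
The manifold $N$ is hyperbolic, with $\vol(N)<11n$. It is the union of a right-angled ideal polyhedron $P$ and its mirror image, with the following properties.
\begin{enumerate}
\item There is one vertex of $P$ for each crossing circle and one for each strand.
\item The faces are checkerboard coloured, white and shaded. Each white face is glued to its mirror image. Each shaded face is a triangle with exactly one crossing circle vertex, and is half of a totally geodesic crossing disc.
\item The planes of the white faces are bounded by the circles of a circle packing with triangular interstices. The vertices of a shaded face are the corners of an interstice.
\end{enumerate}
\end{proposition}

We use coordinates $(z,h)$ on upper half-space, with $z=x+iy$. A vertex $s$ of $P$ is in \emph{standard position} if $s=\infty$, its white faces lie over $x=0$ and $x=1$, and its shaded faces lie over $y=0$ and $y=w$. The number $w\geq1$ is the \emph{width} of $s$, and $\{h\geq1\}$ is its \emph{standard horoball}. The lifted polyhedra with a vertex at $\infty$ lie over a tiling of $\CC$ by rectangles $[j,j+1]\times I$, with $j\in\ZZ$.

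The map $\lambda(z)=z+2$ is a covering transformation. It is a meridian of $K$ if $s$ is a strand, and a longitude if $s$ is a crossing circle. In the second case the stabiliser of $\infty$ is generated by $\lambda$ and a translation $\mu$ by $iw$ or $1+iw$. One recovers $S^3-K$ by filling each crossing circle along a slope $\mu\lambda^j$ that translates by $iw\pm m$, where $m$ is the number of crossings in its twist region~\cite{FP}.

\begin{lemma}\label{Lem:Horoballs}
Put a vertex in standard position. Every non-vertical face of a polyhedron at $\infty$ lies on a hemisphere of radius at most $1/2$. A standard horoball of finite diameter $d>1/2$ is centred at a vertex of such a polyhedron where a white circle of diameter $d$ touches one of its two white lines. In particular, standard horoballs have disjoint interiors.
\end{lemma}

\begin{proof}
White circles lie in strips of width one, so have radius at most $1/2$. The shaded circle determined by white circles of radii $r_1\leq r_2\leq r_3\leq\infty$ has squared radius $r_1r_2r_3/(r_1+r_2+r_3)\leq r_1r_2\leq1/4$. Thus the polyhedra at $\infty$ cover $\{h\geq1/2\}$.

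It follows that each standard horoball lies in the union of the polyhedra at its centre. If that centre is not a vertex of a polyhedron at $\infty$, then $d\leq1/2$. Otherwise it is the point of tangency of two white circles, of diameters $d_1,d_2\in(0,1]\cup\{\infty\}$. Inverting at this point shows that $d(1/d_1+1/d_2)=1$, and the result follows.
\end{proof}

The two shaded faces at a strand vertex $a$ contain distinct crossing circle vertices $c$ and $c'$. Call the strand \emph{narrow} if $a$, $c$ and $c'$ all have width at most $100$.

\begin{lemma}\label{Lem:Narrow}
At least $n$ strands are narrow.
\end{lemma}

\begin{proof}
In standard position, consecutive vertices along a white line are at distance $\sqrt{d_1d_2}\leq1$. So the width of a vertex is at most the number of sides of either white face containing it. The tangency graph of the circle packing is simple and planar, with $3n$ edges. Fewer than $6n/100$ of its vertices have degree greater than $100$, and these span fewer than $18n/100$ edges. Hence fewer than $18n/100$ vertices of $P$ have width greater than $100$. Each prevents at most four of the $2n$ strands from being narrow.
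\end{proof}

\subsection{Linear functionals}

We also use the hyperboloid model. Identify the point $(z,h)$, the horoball of diameter $d$ centred at $z$, and the horoball $\{h\geq1\}$ with the vectors
\[ (1,z,|z|^2+h^2)/h,\qquad (1,z,|z|^2)/d,\qquad (0,0,1) \]
in $\RR\oplus\CC\oplus\RR$. The invariant form is $\langle(\alpha,z,\beta),(\alpha',z',\beta')\rangle=\alpha\beta'+\beta\alpha'-2\operatorname{Re}(\bar zz')$. The horoball of a light vector $v$ is $\{\langle v,\cdot\rangle\leq1\}$. Two horoballs have disjoint interiors when $\langle v,v'\rangle\geq1$, and are tangent when equality holds. We often use one symbol for a horoball, its vector and its centre.

We write a linear functional as a function $u=t|z|^2+\alpha x+\beta y+\gamma$ on $\CC$. Its value on the horoball of diameter $d$ at $z$ is $u(z)/d$, and its value on $\{h\geq1\}$ is $t$. A functional is \emph{positive} if it is positive on all future light vectors; it is then bounded below there by a multiple of a Euclidean norm. Functions on subsets of $\HH^3$ are extended to be homogeneous of degree one. The words \emph{linear} and \emph{concave} refer to this extension.

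\section{Ladders}\label{Sec:Ladders}

This section studies the patterns in which the largest horoballs will appear. We begin with the configuration that produces 2--3 moves.

\begin{definition}
A \emph{twisting pair} in a geometric triangulation consists of two distinct tetrahedra with lifts $(\infty,p,p+2,q)$ and $(\infty,p+2,q,q+2)$, where $z\mapsto z+2$ is a covering transformation.
\end{definition}

\begin{lemma}\label{Lem:Twist}
A twisting pair supports an infinite sequence of geometric 2--3 moves.
\end{lemma}

\begin{proof}
The triangle $(p,p+2,q)$ has an acute angle $\alpha$ at $p$ or at $p+2$. After changing lifts and reflecting if necessary, assume it is at $p$. The union of the two lifts has dihedral angle $2\alpha<\pi$ along $(p+2,q)$. Its angles along vertical edges are those of a parallelogram. So it is a strictly convex bipyramid, and the 2--3 move is geometric. The two new tetrahedra at $\infty$ again form a twisting pair.
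\end{proof}

\begin{definition}
A \emph{ladder} is a union $V\subset\CC$ of finitely many, and at least two, \emph{rows} $E_j+iy_j$, where $y_{j+1}-y_j\geq1$ and the \emph{type} $E_j$ is one of $\ZZ$, $2\ZZ$, $2\ZZ+1$. A row is \emph{double} if its type is $\ZZ$, and \emph{single} otherwise. A \emph{bi-infinite ladder} is defined in the same way, with $j\in\ZZ$.
\end{definition}

Let $Q(V)$ be the convex hull of a ladder $V$ in $\HH^3$. It has two vertical faces, its \emph{sides}. The remaining faces form its \emph{floor}, which lies over the Delaunay cellulation of $V$. A \emph{Delaunay triangulation} is a triangulation refining this cellulation. All triangulations in this section are invariant under $z\mapsto z+2$, with finitely many orbits of cells.

\begin{lemma}\label{Lem:Delaunay}
The Delaunay cells of a ladder, or of a bi-infinite ladder, are rectangles between consecutive rows of the same type and triangles between consecutive rows of different types, with one exception. Two triangles sharing an edge in an interior single row may merge into a square.
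\end{lemma}

We call such a square a \emph{diamond}, and the single row its \emph{waist}.

\begin{proof}
This is clear for two rows at distance $h\geq1$. The circumcircle of a rectangle, or of a triangle with a horizontal side of length one, extends less than one unit beyond these rows. The remaining triangles are isosceles with a base of length two, and their circumcircles extend $1/h$ beyond the base. So no circumcircle encloses a point of another row. It passes through such a point only in the last case, with two consecutive gaps equal to one, and this gives a diamond.
\end{proof}

Let $V'$ be obtained from $V$ by deleting some interior rows. We say that a Delaunay triangulation $S$ of $V$ \emph{rises to} a Delaunay triangulation $S'$ of $V'$ if the region between the two floors has a geometric triangulation compatible with $S$ and $S'$.

\begin{lemma}\label{Lem:Pull}
Let $S$ be a Delaunay triangulation of a ladder $V$, and let $B$ be an outer row. Suppose that every Delaunay quadrilateral meeting $B$ does so in just one vertex, and that its diagonal in $S$ ends at that vertex. Then $S$ rises to a Delaunay triangulation of the union $V'$ of the two outer rows.
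\end{lemma}

\begin{proof}
Take the regular subdivision of $Q(V)$ given by height one on $B$ and zero elsewhere. That is, for each functional $u=t|z|^2+\cdots$ that is at least the height at every point of $V$, take the hull of the points where equality holds. Necessarily $t\geq0$. The only 3-cell with $t=0$ is $Q(V')$.

A 3-cell with $t>0$ is a finite polyhedron. It has a vertex in $B$, since its vertices are not on one circle. It has a vertex in an interior row, since the heights are affine on $V'$. The disc $\{u<0\}$ contains no point of $V$ and has that vertex on its boundary, so its radius is bounded. All vertices of the cell lie on the boundary of this disc or are points of $B$ nearest its centre. Hence there are finitely many orbits of cells.

Triangulate the 2-cells disjoint from $B$ periodically, following $S$ for those in the floor. Cone every other finite 2-cell, and then every finite 3-cell, from its leftmost vertex in $B$. These subdivisions agree on common faces. A floor quadrilateral meeting $B$ is already divided by the heights along its diagonal at $B$. So the result agrees with $S$.
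\end{proof}

\begin{proposition}\label{Prop:Rise}
Let $V$ be a ladder whose bottom row is single. Every Delaunay triangulation of $V$ rises to a Delaunay triangulation $S'$ of a ladder $V'$ such that:
\begin{enumerate}
\item consecutive points of each row of $V'$ are joined by an edge of $S'$;
\item every interior row of $V'$ is single;
\item if the top row is double, then consecutive rows of $V'$ have different types.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $V'$ and $S'$ with as few rows as possible. A row violating (1) is the waist of diamonds divided by their other diagonal. If there are such rows, take a maximal consecutive run of them, together with the row on either side. Lemma~\ref{Lem:Pull} applies to this smaller ladder and deletes the run. By Lemma~\ref{Lem:Delaunay} the resulting triangulation of the whole strip is still Delaunay, contradicting minimality. This proves (1).

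Suppose an interior row differs in type from a neighbour $B$. Then it is a waist, for otherwise Lemma~\ref{Lem:Pull}, applied to the row and its two neighbours, would delete it. A waist differs in type from both neighbours, so this argument propagates. Thus either all rows have the same type, or all interior rows are waists and consecutive types differ. Both (2) and (3) follow.
\end{proof}

\section{Protected edges}\label{Sec:Protected}

In this section we give a condition under which a non-convex region of a cusped manifold can be triangulated. The last step is the following theorem of Ge~\cite[Theorem~5.2]{Ge}, whose short proof we recall.

\begin{theorem}[Ge]\label{Thm:Ge}
A finite collection of convex ideal polyhedra, with some faces paired by isometries, can be subdivided into ideal tetrahedra of positive volume, without new vertices, so that the subdivisions agree on paired faces.
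\end{theorem}

\begin{proof}
For a polyhedron with $v$ vertices, $e$ edges and $f$ faces, the homogeneous height functions on the vertices form a space of dimension $v-4$ modulo linear functions. Agreement modulo linear functions on a pair of $j$-gons is $j-3$ conditions. So the compatible heights form a space of dimension at least $\sum\bigl(v-4-\tfrac12(2e-3f)\bigr)=\tfrac12\sum(f-4)$. Unless all the polyhedra are tetrahedra, there is a nonzero solution. Its regular subdivisions agree on paired faces and are not all trivial. Repeat. The process stops because no vertices are added.
\end{proof}

Let $M=\HH^3/\Gamma$ be a cusped hyperbolic 3-manifold of finite volume. Remove a finite embedded complex of convex ideal polygons with vertices at the cusps, and choose some components of what remains. Their completion $Y$ in the path metric is a \emph{polyhedral region}. Its edges have dihedral angles in $(0,2\pi]$. Let $\Omega\subset\HH^3$ be the preimage of the chosen components, and let $\widetilde Y$ be its completion.

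A \emph{corner} is a component of the intersection of $\Omega$ with a small horoball at a parabolic fixed point. A \emph{decoration} assigns to each corner, equivariantly, a light vector $v$ at that point. A function $\phi\colon\Omega\to[0,\infty)$ is \emph{admissible} if it is locally concave and
\begin{equation}\label{Eqn:Slope}
\phi(p+sv)\geq\phi(p)+s\qquad(s\geq0)
\end{equation}
for every ray $p+sv$ in $\Omega$ that runs into a corner decorated by $v$. By concavity, \eqref{Eqn:Slope} depends only on the limiting slope as $s\to\infty$.

\begin{definition}
Let $e$ be an edge of $\widetilde Y$ whose ends are decorated by $v$ and $v'$. The functionals with $u(v)=u(v')=1$ form an affine plane. The edge is \emph{protected} if, for every $u$ in some nonempty open subset of this plane, there is an admissible function that is at most $u$ in a neighbourhood of $e$.
\end{definition}

For example, suppose a positive functional equals one at $v$ and $v'$ and exceeds one on all other vectors of the decoration. Then it is admissible, as are all nearby functionals in the plane. Thus Epstein--Penner edges are protected.

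\begin{theorem}\label{Thm:Protected}
Let $Y$ be a decorated polyhedral region in which every edge of angle at least $\pi$ is protected. Then $Y$ has a geometric triangulation in which each face of $Y$ is a union of triangles.
\end{theorem}

\begin{proof}
Call an edge of angle at least $\pi$ \emph{reflex}. A sufficiently large positive functional is admissible. Let $\psi$ be the infimum of all admissible functions. It is admissible and $\Gamma$-invariant. A bounded concave function on the interior of a convex polytope extends continuously to the polytope~\cite[Theorem~10.3]{Rockafellar}. Covering neighbourhoods of reflex edges by overlapping convex wedges, we see that $\psi$ extends continuously to $\widetilde Y$.

\smallskip
\textbf{Step 1: Bounds.}
By \eqref{Eqn:Slope} and continuity, $\psi(\alpha v+\beta v')\geq\alpha+\beta$ on every edge. Concavity makes $\psi$ positive on the faces. It is positive on $\Omega$ as well, since a zero would force it to vanish on a whole component. Compactness away from the cusps, and \eqref{Eqn:Slope} within them, give $\psi\geq c_0>0$ at all points of the hyperboloid in $\widetilde Y$. Since there are finitely many orbits of corners, the limiting slopes of $\psi$ are bounded by a constant $c_1$.

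On a protected edge $e$, equality holds in $\psi(\alpha v+\beta v')\geq\alpha+\beta$. Choose three affinely independent functionals from the open set in the definition, and let $u_e$ be their average. Near $e$, we have $\psi<u_e$ except on $e$ itself.

\smallskip
\textbf{Step 2: Every point $p$ of $\widetilde Y$ is interior to a segment on which $\psi$ is linear.}
This holds on reflex edges. Any other point has a compact convex neighbourhood $B$. Suppose there is no such segment. Then, in an affine chart, $(p,\psi(p))$ is outside the convex hull of the hypograph of $\psi$ over the frontier of $B$ in $\widetilde Y$. So some functional $u$ exceeds $\psi$ on that frontier and has $u(p)<\psi(p)$. Adding a constant in the chart, we may assume $0<\max_B(\psi-u)<\min_B\psi$. Replacing $\psi$ by $\min(\psi,u)$ on $B$ gives a smaller admissible function, a contradiction.

\smallskip
\textbf{Step 3: The cells.}
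Say that a functional $u$ \emph{supports} $\psi$ at $p$ if $u\geq\psi$ near $p$, with equality at $p$. Then $u\geq\psi$ on every convex subset of $\widetilde Y$ containing $p$. Each point of $\Omega$ has a supporting functional. Fix $u$, and let $C'$ be a component of the set of points off the reflex edges at which $u$ supports $\psi$. Away from reflex edges, $C'$ is closed and locally convex.

Suppose $C'$ accumulates at a point $p$ of a reflex edge $e$. Then $u\geq\psi$ on $e$ near $p$, with equality at $p$, so $u=\psi=u_e$ on $e$. Near $p$, the set $C'$ lies in the open half-space $\{u<u_e\}$. This half-space meets a small neighbourhood of $p$ in at most two convex sectors. In each sector the set where $u$ supports $\psi$ is convex. If it is nonempty, its closure contains an interval of $e$ about $p$.

Therefore the completion $C$ of $C'$ is connected, complete and locally convex, so it maps isometrically onto a convex subset of $\HH^3$; see~\cite[Section~I.1.3]{CEG}. By Step~2 and the preceding paragraph, $C$ has no extreme point in $\HH^3$. It is thus the convex hull of its ideal points.

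Along a unit speed ray in $C$, the function $\psi=u$ has the form $\alpha e^s+\beta e^{-s}$ and is at least $c_0$. So it tends to infinity, and the ray leaves every compact subset of $Y$. Hence the ray runs into a corner, whose vector $v$ satisfies $u(v)\leq c_1$. For two such vectors, evaluation at $(v+v')/\sqrt{\langle v,v'\rangle}$ gives
\[ \langle v,v'\rangle\leq(2c_1/c_0)^2. \]
Up to $\Gamma$, only finitely many pairs with distinct centres satisfy this bound. For each pair, only finitely many further vectors satisfy it with both members. So the sets $C$ are finite ideal polyhedra, possibly of lower dimension, in finitely many orbits.

The 3-dimensional ones therefore cover $\widetilde Y$. They meet face to face, being the domains of linearity of a locally concave, piecewise linear function. An edge of $\widetilde Y$ is an edge of every cell that meets it; for a reflex edge this follows from the strict inequality $\psi<u_e$. So the cells subdivide the faces of $Y$. Now apply Theorem~\ref{Thm:Ge}.
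\end{proof}

\section{Dehn filling}\label{Sec:Filling}

From now on $M=S^3-K$, and every twist region has at least $A$ crossings, where $A$ is large. Then $M$ is hyperbolic~\cite{FP} and $\vol(M)<\vol(N)$~\cite{Thurston}. The \emph{standard horoballs} of $M$ are those on whose boundaries the meridians of $K$ have length two. We show that $M$ resembles $N$ near most narrow strands.

Shrink the crossing circle cusps of $N$ to $\{h\geq\sqrt A\}$. The filling slopes still have length at least $\sqrt A$. By \cite[Theorem~2.1]{FKP}, a cusp with a slope of length $\ell>2\pi$ can be replaced smoothly by a solid torus with curvature at most $-\zeta(1-(2\pi/\ell)^2)$ and at least $\zeta$ times the volume, for any $\zeta<1$. Its core is a geodesic. We obtain a second complete metric on $M$, and write $M_\tau$ for the resulting Riemannian manifold. It agrees with $N$ outside the shrunken cusps, has curvature at most $-\kappa^2$, and has volume at least $\kappa\vol(N)$. Here $\kappa<1$ depends only on $A$, and $\kappa\to1$ as $A\to\infty$.

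There is a bilipschitz homeomorphism $f\colon M\to M_\tau$, homotopic to the identity and affine on the cusp tori. Its lift extends to a homeomorphism $\bdy f$ of spheres at infinity. Let $\nu_p$ be the visual probability measure at $p\in\HH^3$. Following~\cite{BCG}, let $F(p)\in\widetilde M_\tau$ be the unique minimum point of the convex function
\[ q\longmapsto\int B_{\bdy f(\theta)}(q)\,d\nu_p(\theta), \]
where $B$ denotes a Busemann function. The map $F$ is equivariant and $C^1$. Write $J$ for the absolute value of its Jacobian. Regard $\theta$ as a unit vector at $p$, and let $\eta(\theta)$ be the unit vector at $F(p)$ pointing to $\bdy f(\theta)$.

\begin{lemma}\label{Lem:Natural}
The map $F\colon M\to M_\tau$ is surjective, and $J\leq\kappa^{-3}$. If $\kappa$ and $J(p)$ tend to one, along any sequence of links and points, then there are linear isometries $O$ with $\int|\eta(\theta)-O\theta|^2\,d\nu_p\to0$.
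\end{lemma}

\begin{proof}
By stability of quasi-geodesics there is an angle, independent of $p$, such that each cone of that angle at $f(p)$ has measure at most $1/4$ for $(\bdy f)_*\nu_p$. Normalise Busemann functions to vanish at $f(p)$. At a point at distance $r$ they are all at least $-r$, and those centred outside the cone about that point are at least $r-C$, for a constant $C$. The average is at least $r/2-C$. Hence $F$ is a bounded distance from $f$, so it is proper of degree one.

Put $H=\int\eta\eta^T\,d\nu_p$ and $L=\int\eta\theta^T\,d\nu_p$. Differentiating the equation for the minimum gives $E\,dF=2L$, where $E$ is the average Hessian of the Busemann functions. Comparison gives $E\geq\kappa(I-H)$, and Bessel's inequality gives $3LL^T\leq H$. The eigenvalues $h_1,h_2,h_3$ of $H$ are positive with sum one, so
\[ \det(I-H)=\prod_{j<l}(h_j+h_l)\ \geq\ \frac89\sum_{j<l}h_jh_l\ \geq\ \frac89\sqrt{3\det H}\ \geq\ 8|\det L|. \]
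Thus $J\leq\kappa^{-3}$. If $\kappa$ and $J(p)$ tend to one, the ratio of the two sides of each inequality tends to one. The second inequality then forces $H\to I/3$. The third forces $3L-O\to0$ for some isometries $O$. Finally, $\int|\eta-O\theta|^2\,d\nu_p=2-2\operatorname{tr}(O^TL)\to0$.
\end{proof}

For a strand $a$, let $B_a\subset N$ be the ball of radius $1/10$ about the point $((1+i)/2,2)$, with $a$ in standard position. These balls are embedded and disjoint, and we regard them also as subsets of $M_\tau$. Call $a$ \emph{$\epsilon$-good} if it is narrow and some point $q_a\in B_a$ has exactly one preimage $p_a\in M$ under $F$, with $J(p_a)\geq1-\epsilon$.

\begin{lemma}\label{Lem:Good}
Given $\epsilon>0$, if $A$ is sufficiently large, independently of $n$, then at least $n/2$ strands are $\epsilon$-good.
\end{lemma}

\begin{proof}
Put $\delta=\kappa^{-3}-\kappa$. By the area formula and Lemma~\ref{Lem:Natural},
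\[ \kappa\vol(N)\leq\vol(M_\tau)\leq\int_{M_\tau}\#F^{-1}(q)\,dq=\int_MJ\leq\kappa^{-3}\vol(M)\leq\kappa^{-3}\vol(N). \]
So the points with more than one preimage have volume at most $\delta\vol(N)$. Also $\int_M(\kappa^{-3}-J)\leq\delta\vol(N)$, so the set $\{J<1-\epsilon\}$ and its image have volume at most $\delta\vol(N)/\epsilon$. Since $\vol(N)<11n$ and $\delta\to0$, these bad sets eventually cover at most $n/2$ of the balls $B_a$. Apply Lemma~\ref{Lem:Narrow}.
\end{proof}

Now consider a sequence of links $K_k$ with $A\to\infty$, and $\epsilon_k$-good strands $a_k$ with $\epsilon_k\to0$. Write $N_k=\HH^3/G_k$, with $a_k$ in standard position. Let $o_k$ be the lift of $q_{a_k}$ near $((1+i)/2,2)$. The distance from $q_{a_k}$ to the shrunken cusps tends to infinity. So balls about $o_k$, with radii tending to infinity, are identified isometrically with balls in $\widetilde M_{k,\tau}$.

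\begin{proposition}\label{Prop:Limit}
After passing to a subsequence, we may write $M_k=\HH^3/\Gamma_k$, with $p_{a_k}$ lifting to $o_k$, so that the following hold.
\begin{enumerate}
\item The maps $F_k$ converge to the identity uniformly on compact sets.
\item The groups $G_k$ and $\Gamma_k$ converge geometrically to the same discrete, torsion-free group $G$. If $g_k\in G_k$ converges to $g$, then so does its image under the filling homomorphism $\rho_k\colon G_k\to\Gamma_k$.
\item The set $\calV_k$ of standard horoballs of $M_k$, and the set of standard horoballs of $N_k$ at strand vertices, converge to the same discrete set $\calV$ of light vectors.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose coordinates on $\widetilde M_k$ so that the isometry $O$ of Lemma~\ref{Lem:Natural} is the identity at $o_k$. Identify both spheres at infinity with the unit tangent sphere there. Then $\bdy f_k$ tends to the identity in measure. On a fixed ball, a Busemann function is uniformly approximated by the distance to a far point of its ray, less a constant. So the Busemann functions of $\widetilde M_{k,\tau}$ converge to those of $\HH^3$, uniformly in direction. The convex function defining $F_k(p)$ therefore converges to $q\mapsto\int B_\theta(q)\,d\nu_p(\theta)$, locally uniformly in $p$ and $q$. The limit has its unique minimum at $p$, which proves (1).

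The injectivity radius of $N_k$ on $B_{a_k}$ is bounded below, so $G_k$ subconverges to a discrete, torsion-free group $G$. Elements of $G_k$ that move $o_k$ a bounded distance correspond, under $\rho_k$, to deck transformations of $\widetilde M_{k,\tau}$ that move $o_k$ a bounded distance. Let $\gamma_k\in\Gamma_k$, and write $\gamma_k^\tau$ for its action on $\widetilde M_{k,\tau}$. If $\gamma_k$ converges, then $\gamma_k^\tau$ has the same limit, by (1) and equivariance. Conversely, suppose $\gamma_k^\tau o_k$ stays bounded. By (1) and degree, it is the image under $F_k$ of a bounded point. Since $q_{a_k}$ has only one preimage, that point is $\gamma_ko_k$. This proves (2).

A standard horoball is determined by its meridian, and stays bounded exactly when the meridian does. So (3) follows from (2), once we show that $g_k$ is a meridian for large $k$ whenever $g_k$ converges and $\rho_k(g_k)$ is a meridian. The limit is parabolic. If $g_k$ were loxodromic, its closed geodesic would have length tending to zero, and would miss the shrunken cusps by the Margulis lemma. If $g_k$ were parabolic at a crossing circle, $\rho_k(g_k)$ would be a power of a core curve. In either case a meridian would be homotopic to a closed geodesic of $M_{k,\tau}$, which is impossible. So $g_k$ is peripheral at a cusp of $K_k$. Distinct nontrivial peripheral classes are not conjugate in $\Gamma_k$, so $g_k$ is a meridian.
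\end{proof}

By Shimizu's lemma, distinct vectors of $\calV_k$ satisfy $\langle v,v'\rangle\geq1/4$. So each $v\in\calV$ has a unique \emph{approximant} in $\calV_k$ for large $k$. If $\gamma_k\in\Gamma_k$ converges to $g$, then $\gamma_k$ eventually takes the approximant of $v$ to that of $gv$.

\section{Plugs}\label{Sec:Plugs}

In this section we build a twisting pair near each good strand, and prove Theorem~\ref{Thm:Main}.

\begin{definition}\label{Def:Plug}
A \emph{plug} is a closed, connected set $Z\subset M$, bounded by finitely many convex ideal triangles and quadrilaterals, with two properties.
\begin{enumerate}
\item Every choice of diagonals in the quadrilaterals extends to a geometric triangulation of $Z$ that contains a twisting pair.
\item In the complement of $Z$, decorated by the standard horoballs, every edge of angle at least $\pi$ is protected.
\end{enumerate}
The plug has \emph{radius $R\geq2$ about $p$} if it has a closed, connected subset $X$ as follows. The set $X$ contains a meridian, and $Z-X$ is a union of components of $M-X$ that are solid tori with loxodromic cores. Moreover, $X$ meets the cusp neighbourhoods of meridian length $1/R$ in vertical rays starting at their boundary, and the rest of $X$ lies within distance $R$ of $p$.
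\end{definition}

\begin{proposition}\label{Prop:Plug}
There are constants $\epsilon>0$ and $R$ such that, if $A$ is sufficiently large and $a$ is an $\epsilon$-good strand, then $M$ contains a plug of radius $R$ about $p_a$.
\end{proposition}

It suffices to take a sequence as in Proposition~\ref{Prop:Limit} and find plugs of bounded radius along a subsequence. We do this in the next four subsections, passing to subsequences freely.

\subsection{Three convex hulls}

Let $a$, $c$ and $c'$ be the limits of the strand vertex and its two crossing circle vertices, with their horoballs. Since the strands are narrow, we may assume that the three widths and the three standard positions converge. Let $\Pi$ and $\Pi'$ be the planes of the shaded faces through $a,c$ and through $a,c'$. With $a$ at $\infty$, they bound a vertical slab $\Sigma$.

Call the $G$-translates of $\Pi$ and $\Pi'$ \emph{walls}. They are the limits of the lifts of two crossing discs. Each point of a shaded triangle has height at least $\sqrt3/2$ when a suitable vertex is in standard position. So by Lemma~\ref{Lem:Horoballs} the walls are disjoint and locally finite. They divide $\HH^3$ into convex \emph{chambers}. Let $\Delta$ be the chamber containing $\lim o_k$. Let $\calV_\Delta$ consist of the vectors of $\calV$ centred on the ideal boundary of $\Delta$, omitting those of the form $ga$ with $g\in G$ and $\Delta\subset g\Sigma$. Thus we omit the vertices that represent the strand $a$ as seen from $\Delta$.

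For $s\in\{a,c,c'\}$, let $V_s$ be the set of centres of the horoballs in $\calV_\Delta$ tangent to $s$. Put $Q_s=Q(V_s)\subset\Delta$. When $c$ is in standard position, we arrange that $\Pi$ lies over $\RR$ and $a=0$. Let $T\subset\Pi$ be the ideal triangle $(-1,0,1)$, and call the edge $(-1,1)$ its \emph{base}. Define $T'\subset\Pi'$ in the same way. Everything said below about $c$ applies equally to $c'$.

\begin{lemma}\label{Lem:Hulls}
With $s$ in standard position, the horoballs of $\calV$ tangent to $s$ are centred on a bi-infinite ladder, and $V_s$ is a ladder with outer rows on $y=0$ and $y=w$. Both outer rows of $V_a$ are single. The bottom row of $V_c$ is $2\ZZ+1$, and its top row is double.

Distinct translates of the $Q_s$ in one chamber are disjoint, or meet in a common face or edge of their floors. The wall $\Pi$ is covered on the side of $\Delta$ by sides of translates of $Q_a$ and bottom sides of translates of $Q_c$. On its other side, it is covered by top sides of translates of $Q_c$.
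\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Horoballs}, a horoball tangent to $s$ is centred where a limiting white circle of diameter one touches a line $x\in\ZZ$. The ordinates of such circles are equal or differ by at least one, and the pattern is invariant under $z\mapsto z+2$. The strand vertices at the corners of the rectangles are among these centres. This gives the bi-infinite ladder.

Its points with $0\leq y\leq w$ are limits of vertices of the polyhedra over that strip, so they lie on the boundary of $\Delta$. Each of these polyhedra has just one vertex representing $a$. For $s=a$ this is $\infty$, and for $s=c$ it is an even integer. No other points are omitted. The description of the outer rows follows, since each shaded triangle has one crossing circle vertex.

The functional $\langle s,\cdot\rangle$ is at least one on $\calV_\Delta$, with equality exactly on $V_s$. For two distinct hulls in $\Delta$, the difference of their functionals separates them, and vanishes on each exactly along the hull of their common vertices. There are finitely many common vertices, as the two hulls accumulate at different ideal points. So any intersection is a face or edge of both floors.

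Finally, the base of $T$ cuts the crossing disc into two pieces. So $\Pi$ is tiled by the translates of $T$ and of the hull of $2\ZZ+1$ under the fundamental group of that disc. The side of $Q_a$ in $\Pi$ is the union of the copies of $T$ at $a$. The bottom side of $Q_c$ is the hull of $2\ZZ+1$. On the other side of $\Pi$, the top side of $\mu^{-1}Q_c$ is the hull of $\ZZ$, which is the hull of $2\ZZ+1$ together with its adjacent copies of $T$.
\end{proof}

The points $a$, $c$, $c'$ lie in different $G$-orbits. The stabiliser of $Q_s$ is generated by $z\mapsto z+2$, and the stabiliser of $c$ is $\Lambda=\langle\lambda,\mu\rangle$. These facts pass from $G_k$ to $G$ because standard horoballs have disjoint interiors.

\subsection{A finite complex}

Call a floor face \emph{free} if it belongs to only one translate of the $Q_s$. Choose diagonals in all floor quadrilaterals, equivariantly. A free quadrilateral is approximated in $M_k$ by four points that need not be coplanar. For it, choose the diagonal so that in $M_k$ the two triangles meet at an angle of at most $\pi$ on the side away from $Q_s$. We may assume that the choices, and whether the four points are coplanar, do not depend on $k$. When they are coplanar, both choices are allowed.

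Apply Proposition~\ref{Prop:Rise} to each $V_s$. This gives a layer of tetrahedra in $Q_s$, possibly empty, with an upper surface $S_s'$. We add further tetrahedra as follows.

For $s=a$, cone $S_a'$ to $a$. This completes a triangulation of $Q_a$. The lowest two rows of $S_a'$ are single, so the tetrahedra over the strip between them form a twisting pair.

For $s=c$, delete the points $\mu(2j)$, $j\in\ZZ$, from the top row. The two neighbours of a deleted point in that row now span an edge of one Delaunay cell of the last strip, which is a triangle or a rectangle. Add the cone from the deleted point over this cell. These cones fill the region between the old and new floors of the last strip, and their vertical faces are the copies of $T$ in the top side of $Q_c$. If the cell is a rectangle, divide it along a diagonal whose upper dihedral angle in $M_k$ is at most $\pi$.

Extend the new upper surface by $\Lambda$ to a surface $S_c$ over all of $\CC$. It is a Delaunay triangulation of a bi-infinite ladder of single rows, and contains the edges along the rows. By Proposition~\ref{Prop:Rise}(3), its only Delaunay rectangles are those just divided. So by Lemma~\ref{Lem:Delaunay}, its upper dihedral angles are less than $\pi$, except possibly along row edges and diagonals of those rectangles.

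Let $\widetilde X$ be the $G$-orbit of all these tetrahedra and of the surfaces $S_c$ and $S_{c'}$. By Lemma~\ref{Lem:Hulls} it is a simplicial complex, with finitely many orbits of simplices. It meets the walls only in copies of $T$ and $T'$, each of which has a tetrahedron on both sides. It misses the open regions above $S_c$ and $S_{c'}$.

Replace the vertices of one simplex in each orbit by their approximants, and let $\widetilde X_k$ be the $\Gamma_k$-orbit of the resulting simplices.

\begin{lemma}\label{Lem:Persist}
For large $k$, the set $\widetilde X_k$ is a simplicial complex of non-degenerate ideal simplices. Its quotient $X_k\subset M_k$ is isomorphic to $\widetilde X/G$. For some fixed $R$, it meets the cusp neighbourhoods of meridian length $1/R$ in vertical rays, and otherwise lies within distance $R$ of $p_{a_k}$.
\end{lemma}

\begin{proof}
The representative simplices converge, and their face identifications persist. Since $\langle v,v'\rangle\geq1/4$ on $\calV_k$, horoballs of a fixed small size meet each representative only in vertical neighbourhoods of its own vertices. The rest of it is bounded. This proves the last statement.

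Suppose that $\sigma_k$ meets $\gamma_k\sigma_k'$, where $\sigma_k,\sigma_k'$ are representatives and $\gamma_k\in\Gamma_k$. A common point in one of the small horoballs can be slid to its boundary. So $\gamma_k$ is bounded, and subconverges to some $g\in G$. The limits $\sigma$ and $g\sigma'$ are Euclidean simplices in the Klein model that meet exactly in a common face. This condition is stable under small motions of the vertices, and common vertices have common approximants. Hence $\sigma_k$ and $\gamma_k\sigma_k'$ meet in the corresponding face for large $k$.
\end{proof}

\subsection{The solid tori}

\begin{lemma}\label{Lem:Torus}
For large $k$, the upper side of the surface in $X_k$ corresponding to $S_c$ is the whole boundary of a component of $M_k-X_k$. This component is a solid torus with loxodromic core. It has a geometric triangulation compatible with $X_k$, possibly after changing the diagonal of a rectangle of $S_c$ that is flat in $M_k$.
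\end{lemma}

\begin{proof}
Put $c$ in standard position. The element $\lambda_k=\rho_k(\lambda)$ represents the core of a filling solid torus, so it is loxodromic. After a conjugation tending to the identity, its fixed points are $\infty$ and a point $z_k\to\infty$. The stabiliser $\Lambda_k$ of $\infty$ in $\Gamma_k$ is a cyclic group of Euclidean similarities fixing $z_k$. Elements of $\Lambda_k$ that move a bounded point of $\CC$ a bounded distance subconverge to translations, which lie in $\Lambda$. Also, each orbit of $\Lambda_k$ in $\CC-\{z_k\}$ meets a fixed bounded set, since $\Lambda_k$ contains approximations to both $\lambda$ and $\mu$.

Let $S_k$ be the $\Lambda_k$-orbit of the perturbed triangles of $S_c$. On bounded sets, its vertical projection is a small perturbation of that of $S_c$. By invariance, it projects to a triangulation of $\CC-\{z_k\}$. Let $W_k$ be the open region above $S_k$, including the axis of $\lambda_k$.

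We claim that $W_k$ misses $\widetilde X_k$. Otherwise it contains the interior of a simplex $\sigma_k$. The vertices of $\sigma_k$ are parabolic, so they are vertices of $S_k$. Translate by $\Lambda_k$ so that one of them stays bounded. The standard horoball at a vertex $z$ of $S_k$ has diameter comparable to $|z-z_k|/|z_k|$, and the products $\langle v,v'\rangle=|z-z'|^2/dd'$ along edges of $X_k$ are bounded. So all vertices of $\sigma_k$ stay bounded. Thus $\sigma_k$ subconverges to a simplex of $\widetilde X$ lying on or above $S_c$. That simplex lies in $S_c$, so $\sigma_k\subset S_k$, a contradiction. The stabiliser of $W_k$ preserves $\{z_k,\infty\}$, so it is $\Lambda_k$. Hence $W_k/\Lambda_k$ is the required component.

We apply Theorem~\ref{Thm:Protected}, treating a flat rectangle as one face. Only row edges can have angle at least $\pi$. Decorate the vertex $z_k+e^{\sigma+i\varphi}$ by the horoball of diameter $e^\sigma$. This is equivariant, and in coordinates centred at $z_k$ its vector is $(e^{-\sigma},e^{i\varphi},e^{\sigma})$.

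Consider a row edge $e$, which we may take to be bounded. Let $\sigma_0+i\varphi_0$ be the midpoint of its ends in these logarithmic coordinates. Then
\[ u=\cosh(\sigma-\sigma_0)-\tfrac12\cos(\varphi-\varphi_0) \]
is a positive linear functional with equal values at the two ends. The filling relation gives $\rho_k(\mu)=\lambda_k^{j_k}$ with $|j_k|\to\infty$. The translation length of $\rho_k(\mu)$ is $O(1/|z_k|)$, so that of $\lambda_k$ is $o(1/|z_k|)$. But $\lambda_k$ shifts $\sigma+i\varphi$ by $(-2+o(1))/z_k$. So the direction of the rows converges to the $\varphi$ direction. If $(x,y)$ is measured from the midpoint of $e$, it follows that
\[ |z_k|^2\,(u-\tfrac12)\longrightarrow\tfrac14x^2+\tfrac12y^2 \]
uniformly on bounded sets, while the left side is uniformly large far from $e$. The limit is $1/4$ at the ends of $e$. It is at least $1/2$ at every other vertex, because the rows are single and at least one unit apart.

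So, after scaling, $u$ is one at the ends of $e$ and greater than one at all other corners of $W_k$. The same holds for nearby functionals equal to one at the ends. Each extends to an admissible function, by using a large positive functional on the other translates of $W_k$. Hence $e$ is protected, and Theorem~\ref{Thm:Protected} applies. A flat rectangle is the base of a pyramid in $X_k$, which can be divided along either diagonal.
\end{proof}

Let $Z_k$ be the union of $X_k$ and the solid tori at $c$ and $c'$. Its boundary consists of the perturbed free faces, where we treat a flat quadrilateral as one face. Choosing the other diagonal of such a quadrilateral may change $X_k$. It does not change the cooriented surface bounding $Z_k$, so it does not change $Z_k$. There are finitely many choices, so for large $k$ the construction works for all of them. The twisting pair persists, because the translation at $a$ is a meridian and remains parabolic in $M_k$. Thus $Z_k$ satisfies Definition~\ref{Def:Plug}(1), and it has bounded radius by Lemma~\ref{Lem:Persist}.

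\subsection{The complement}

The next lemma completes the proof of Proposition~\ref{Prop:Plug}.

\begin{lemma}
For large $k$, every edge of the complement of $Z_k$ with angle at least $\pi$ is protected.
\end{lemma}

\begin{proof}
The diagonals of the non-flat quadrilaterals have angle less than $\pi$ by choice. The base of $T$ lies in the interior of the top side of $\mu^{-1}Q_c$, and is an edge of both $Q_a$ and $Q_c$. So the complementary angle there is less than $\pi$, in the limit and for large $k$. The same holds for $T'$. Up to translation, any remaining edge approximates an edge $e$ of the Delaunay cellulation of some $V_s$ that does not lie in a single outer row.

Put $s$ in standard position, and consider the bi-infinite ladder of Lemma~\ref{Lem:Hulls}. If $s\neq a$, remove the even integers from it. By Lemma~\ref{Lem:Delaunay}, $e$ is a Delaunay edge of this set. So some circle $|z-z_0|=r$ passes through the ends of $e$ and has all other points of the set strictly outside. If $s\neq a$, the closed disc contains at most one even integer, since it has no odd integer in its interior. By moving the circle slightly and translating, we may assume that such an integer, if present, is $a=0$ and lies strictly inside. Put
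\[ u=1+t(|z-z_0|^2-r^2). \]
By discreteness, the horoballs centred in the disc and not tangent to $s$ have diameters bounded away from one. So for small $t>0$, the functional $u$ is positive, equals one at the ends of $e$, and exceeds one on the rest of $\calV$, except that possibly $u(a)<1$.

Let $e_k$ and $a_k$ be the approximants of $e$ and $a$. By positivity of $u$ and Proposition~\ref{Prop:Limit}(3), there are $\delta>0$ and a neighbourhood $U$ of $u$ with the following property. For large $k$, every $u'\in U$ is positive and is at least $1+\delta$ on $\calV_k$, apart from the ends of $e_k$ and, in the exceptional case, $a_k$. In that case $u'(a_k)<1$. Fix any $u'\in U$ equal to one at both ends of $e_k$. If we are not in the exceptional case, $u'$ is admissible, and we are done.

Suppose we are in the exceptional case. We claim that $e$ lies in the interior of $\Sigma$, and that any end of $e$ on $\bdy\Sigma$ belongs to an outer row of $V_a$. This is clear if $s=a$. If $s=c$, then $e\subset\Delta\subset\Sigma$, and an end on $\Pi$ must be $\pm1$. The circle bounding $\Pi'$ is tangent to $\RR$ at $0$ and has radius at most $1/2$. Its only other point with integer real part lies on $x=0$, and is a vertex of the shaded face of $P$ at $a$ in $\Pi'$. Since $e$ is not the base of $T$, its ends are not on the same wall. The claim follows.

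Now put $a_k$ at $\infty$. The outer rows of $V_a$ are approximated by two orbits of the meridian. These lie on two parallel lines, which determine a vertical slab $\Sigma_k$. By the claim, $e_k$ lies in its interior. Let $\Omega$ be the preimage of $M_k-Z_k$. Let $\psi_k$ be the infimum of all positive functionals that are at least one on $\calV_k$; it is admissible. We show that
\begin{equation}\label{Eqn:Wall}
u'>\psi_k\quad\text{on }\Omega\cap\bdy\Sigma_k.
\end{equation}

The perturbed copies of $T$ and $T'$ belong to $\widetilde X_k$. So a point $p\in\Omega\cap\bdy\Sigma_k$ lies strictly below the geodesic joining two consecutive vertices $b,b'$ of an outer row. Thus
\[ p=\alpha b+\beta b'-\gamma a_k,\qquad\alpha,\beta,\gamma>0. \]
Label the two vertices so that $b'$ is not an end of $e_k$. Up to the meridian there are only four ordered pairs $(b,b')$. In the limit, $b$ and $b'$ are the points $\pm1$ with $c$ or $c'$ in standard position. The positive functional $1+(\delta/8)|z-b|^2$ is then one at $b$, is $1+\delta/2$ at $b'$, and exceeds one on the rest of $\calV$. For large $k$, a slight rescaling gives a positive functional $\ell\geq1$ on $\calV_k$ with $\ell(b)=1$ and $\ell(b')<1+\delta$. Then
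\[ u'(b)\geq\ell(b),\qquad u'(b')>\ell(b'),\qquad u'(a_k)<\ell(a_k). \]
Hence $u'(p)>\ell(p)\geq\psi_k(p)$, proving \eqref{Eqn:Wall}.

Define $\phi$ on $\Omega$ to be $\min(u',\psi_k)$ inside $\Sigma_k$ and $\psi_k$ outside. By \eqref{Eqn:Wall}, $\phi$ is locally concave. It satisfies \eqref{Eqn:Slope} along rays to every $v\neq a_k$, because $u'(v)\geq1$. Rays in $\Omega$ to $a_k$ lie outside $\Sigma_k$, because the perturbed cone over $S_a'$ fills the top of the slab. So $\phi$ is admissible, and $\phi\leq u'$ near $e_k$. Hence $e_k$ is protected.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{Thm:Main}
There is a constant $A$ with the following property. Let $K$ be a knot or link in $S^3$ with a prime, twist-reduced diagram that has $n\geq2$ twist regions, each with at least $A$ crossings. Then $S^3-K$ admits infinitely many geometric triangulations.

More precisely, there are integers $r\geq n/A$ and $t$, and pairwise non-isotopic geometric triangulations $\calT(m_1,\dots,m_r)$, one for each tuple of non-negative integers, such that $\calT(m_1,\dots,m_r)$ has $t+m_1+\dots+m_r$ tetrahedra, and increasing any $m_j$ by one is a 2--3 move.
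\end{theorem}

\begin{proof}
Take $\epsilon$ and $R$ from Proposition~\ref{Prop:Plug}. By Proposition~\ref{Prop:Limit}(1), after decreasing $\epsilon$ and increasing $A$, the map $F$ takes the ball of radius $2R$ about $p_a$ into the ball of radius $2R+1$ about $q_a$, for every $\epsilon$-good strand $a$. The balls $B_b$ are disjoint and have equal volume. So the number of $\epsilon$-good strands $b$ with $d(p_a,p_b)\leq2R$ is at most a universal constant $C$. By Lemma~\ref{Lem:Good}, we can choose $r\geq n/(2C)$ such strands whose points $p_a$ are pairwise more than $2R$ apart. We may assume $A\geq2C$.

The corresponding plugs are disjoint. Indeed, let $Z$ and $Z'$ be two of them, with subsets $X$ and $X'$ as in Definition~\ref{Def:Plug}. The distance bound gives $X\cap X'=\emptyset$. Since $X$ is connected and contains a meridian, it does not meet the solid tori of $Z'$. So $Z'$ misses $X$. Since $Z'$ is connected and contains a meridian, it also misses the solid tori of $Z$.

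An admissible function on the complement of one plug restricts to an admissible function on the complement of all of them. So Theorem~\ref{Thm:Protected} triangulates the complement of their union, if it is nonempty. By Definition~\ref{Def:Plug}(1), this extends to a geometric triangulation of $S^3-K$ with a twisting pair in each of the $r$ plugs. Let $t$ be its number of tetrahedra.

Define $\calT(m_1,\dots,m_r)$ by performing the first $m_j$ moves of Lemma~\ref{Lem:Twist} in the $j$-th pair. The moves in different plugs are independent. Each adds one tetrahedron and one edge, and removes no edge. So different tuples give different sets of geodesic edges, and hence non-isotopic triangulations.
\end{proof}

\end{document}
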